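\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lang}{\mathscr{L}}
\newcommand{\Lr}{\mathscr{L}_{\mathrm r}}
\newcommand{\Lres}{\mathscr{L}_{T,\mathrm{res}}}
\newcommand{\Lth}{\mathscr{L}_{T,\theta}}
\newcommand{\LTh}{\mathscr{L}_{T,\Theta}}
\newcommand{\Aux}{\mathcal{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Abs}{\mathrm{Abs}}
\newcommand{\ACVF}{\mathrm{ACVF}}
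\newcommand{\PT}{\mathrm{PACVF}^{T}_{p,d}}
\numberwithin{equation}{section}

\begin{document}
\title[QE on all PAC fields with valuations]{Quantifier elimination on all pseudo-algebraically closed fields with valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pseudo-algebraically closed fields with finitely many valuations admit quantifier elimination in an explicit language. No hypothesis is needed on the absolute Galois group or on the independence of the valuations. We determine exactly when the Galois theoretic symbols of this language can be omitted. In particular, we characterize the pseudo-algebraically closed valued fields that eliminate quantifiers in Hong's language of splitting coefficients. We also show that adjoining valuations preserves decidability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pseudo-algebraically closed (PAC) fields entered model theory through the work of Ax on finite fields \cite{Ax}. Their basic tool is the Embedding Lemma of Jarden and Kiehne \cite{JK}. With it, Cherlin, van den Dries and Macintyre \cite{CDM} reduced the theory of a PAC field to a logic of its absolute Galois group. They obtained quantifier elimination for perfect Frobenius fields, a Frobenius field being a PAC field whose absolute Galois group has the Embedding Property. See \cite{Ch1,Ch2} for further developments.

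Using a density theorem of Koll\'ar \cite{Kol}, Hong \cite{Hong} brought in one valuation. His main theorem says that non-trivially valued Frobenius fields of fixed characteristic and exponent of imperfection eliminate quantifiers. His language consists of the ring operations, the division predicate, the relative $p$-coordinate functions, the splitting coefficients, and sentences naming the finite Galois groups. He showed that the incomplete theory of all PAC valued fields does not eliminate quantifiers in this language, and he described its completions.

Several valuations have been treated for special Galois groups. Johnson \cite{Jo} organized arbitrary valuations on an algebraically closed field into a tree, allowed additional structure on residue fields, and proved model completeness and decidability. Montenegro and Rideau-Kikuchi \cite{MR} extended Koll\'ar's theorem to independent valuations. They described types when the field is perfect and bounded and its finite extensions are named by constants, and they discussed dependent valuations in an appendix. For perfect bounded fields with independent valuations, Gonz\'alez Leandro \cite{GL} proved orthogonality of the valuations and weak elimination of imaginaries.

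This article treats all PAC fields and all finite families of valuations. The main results are in Section \ref{sec-QE}.
\begin{enumerate}
\item For independent valuations, quantifiers can be eliminated relative to the Galois group, the residue fields and the value groups. The last two may carry arbitrary additional structure (Theorem \ref{relative}).
\item For arbitrary valuations, there is quantifier elimination in an explicit one-sorted language (Theorem \ref{main}). With one valuation it is enough to refine Hong's splitting coefficients, within the pure field. Dependent valuations bring a new obstruction, located in the residue fields (Section \ref{sec-lack}).
\item The Galois theoretic symbols can be omitted if and only if the Galois group has an embedding property relative to the absolute numbers (Theorem \ref{converse}). For one valuation, this is the exact condition for quantifier elimination in Hong's language. It is strictly weaker than being Frobenius.
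\item If the field contains the algebraic closure of its prime field, then Hong's language suffices if and only if the field is Frobenius and the valuation rings form a chain (Theorem \ref{hong}). Over other absolute numbers it can suffice for any number of independent valuations (Theorem \ref{independent} and Example \ref{psf}).
\end{enumerate}
Section \ref{sec-inv} gives the elementary invariants and the transfer of decidability.

The proofs follow the outline of \cite{JK,CDM,Hong}. Our Embedding Lemma differs in that the maps on residue fields and value groups are prescribed along with the map on Galois groups. This allows an induction along Johnson's trees.

\section{Preliminaries}

\subsection{Fields and valuations}

The characteristic is $p\geq 0$, the prime field is $\FF$, and $\Abs(K)=K\cap\FF^\alg$. The exponent of imperfection $d\in\omega\cup\{\infty\}$ is the size of a $p$-basis, and is $0$ if $p=0$. We call $L$ a {\bf regular subfield} of $K$ if $K/L$ is a regular extension. Homomorphisms of profinite groups are continuous.

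A valuation $v$ on $K$ has residue field $Kv$ and value group $vK$. The residue map $\res$ is extended by $0$ outside the valuation ring. Two non-trivial valuations are {\bf independent} if they have no common non-trivial coarsening. We use \cite{EP} for general valuation theory.

A field is {\bf PAC} if every geometrically integral variety over it has a rational point.

\begin{fact}[11.2.5, 11.5.5 and 11.6.2 of \cite{FJ}]\label{PAC}
Let $K$ be PAC. Then every algebraic extension of $K$ is PAC, and $\Gal(K)$ is projective. Every non-trivial valuation on $K$ has algebraically closed residue field and divisible value group.
\end{fact}

\begin{fact}[Theorem 2 of \cite{Kol} and Section 3 of \cite{MR}]\label{approx}
Let $v_1,\dots,v_r$ be pairwise independent non-trivial valuations on a PAC field $K$, each extended to $K^\alg$. Let $X$ be a smooth geometrically integral affine $K$-variety, and let $U_i\subseteq X(K^\alg)$ be non-empty and $v_i$-open. Then $X(K)\cap U_1\cap\dots\cap U_r\neq\emptyset$.
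\end{fact}

In \cite{MR} the open sets are taken in $X(K^\sep)$. This makes no difference, since each $U_i$ meets $X(K)$ by \cite{Kol}.

\begin{fact}[Theorem 2.1.1 of \cite{HHM}]\label{ACVF}
The theory $\ACVF$ of algebraically closed non-trivially valued fields eliminates quantifiers in the language with sorts for the field, the residue field and the ordered value group, connected by $v(x)$ and $\res(x/y)$.
\end{fact}

\subsection{Trees of valuations}

The following formalism is that of \cite{Jo}, with the order reversed.

\begin{definition}
A {\bf tree} is a finite partially ordered set $T$ with a greatest element $\top$, in which the elements above any given element form a chain. The {\bf children} of $j$ are the maximal elements strictly below $j$. The children of $\top$ are called {\bf principal}. We put $T_j=\{i\in T:i\leq j\}$.

A {\bf $T$-valued field} is a field $K$ with valuation rings $(O_i)_{i\in T}$ such that $O_\top=K$ and $O_i\subseteq O_j$ for $i\leq j$. We write $v_i$ and $\mm_i$ for the valuation and the maximal ideal of $O_i$. The rings $O_i/\mm_j$, $i\leq j$, make $Kv_j$ a $T_j$-valued field. The structure is {\bf strict at $j$} if the children of $j$ give non-trivial and pairwise independent valuations on $Kv_j$. It is {\bf strict} if it is strict at every $j$.
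\end{definition}

The ring generated by two valuation rings $O$ and $O'$ is the definable set $\{xy:x\in O,\ y\in O'\}$. So strictness is a first order property. Moreover, any finite family of valuation rings of $K$ becomes a strict tree once we adjoin $K$ and the rings generated by subfamilies. Thus nothing is lost by studying the theory $\PT$ of strict $T$-valued PAC fields of characteristic $p$ and exponent of imperfection $d$.

A $T$-valued structure amounts to a valuation $v_w$ for each principal $w$, together with a $T_w$-valued structure on $Kv_w$. By induction on $|T|$, it therefore extends to every field extension. Strictness passes to algebraic extensions, because a non-trivial valuation on an algebraic extension has a non-trivial restriction.

\subsection{Coformulas}

We need a version of the logic of profinite groups from \cite{CDM}. The letters $A,B,C$ denote finite groups.

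\begin{definition}
A {\bf coformula of type $A$} is a statement about an epimorphism $\alpha:G\to A$ from a profinite group. Coformulas are built from the true statement by Boolean combinations and the following two operations.
\begin{enumerate}
\item For an epimorphism $\pi:A\to B$ and $\psi$ of type $B$, the coformula $\pi^*\psi$ says that $\pi\alpha$ satisfies $\psi$.
\item For an epimorphism $\pi:B\to A$ and $\psi$ of type $B$, the coformula $\exists_\pi\psi$ says that some epimorphism $\beta:G\to B$ with $\pi\beta=\alpha$ satisfies $\psi$.
\end{enumerate}
We say that $\alpha$ {\bf lifts along $\pi$} if it satisfies $\exists_\pi(\mathrm{true})$. The group $G$ has the {\bf Embedding Property} if every epimorphism $G\to A$ lifts along every epimorphism $B\to A$ for which $B$ is a quotient of $G$.
\end{definition}

An {\bf $A$-code} in a field $K$ is a tuple $c$ that lists the coefficients of a monic irreducible polynomial $h$ of degree $|A|$, and of polynomials $s_a$ ($a\in A$) of smaller degree, such that the substitutions $X\mapsto s_a$ define a faithful action of $A$ on $K[X]/(h)$ over $K$. Each $K$-embedding of $K[X]/(h)$ into $K^\sep$ gives an epimorphism $\Gal(K)\to A$, and we say that $c$ {\bf codes} it. The epimorphisms coded by $c$ form one orbit under the inner automorphisms of $\Gal(K)$, so they satisfy the same coformulas.

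\begin{definition}
For $\psi$ of type $A$, the {\bf Galois predicate} $I_\psi(c)$ says that $c$ is an $A$-code and that the epimorphisms it codes satisfy $\psi$.
\end{definition}

Being a code is a first order property, and so is the relation ``$c'$ codes some $\beta$ such that $c$ codes $\pi\beta$''. Hence each $I_\psi$ is defined by a ring formula, uniformly in all fields. If $L$ is a regular subfield of $K$, then a tuple from $L$ is a code in $L$ if and only if it is one in $K$. If it codes $\gamma$ in $L$, then in $K$ it codes the composite of $\gamma$ with restriction. As in \cite{Hong}, $I_B$ is the sentence saying that $B$ is a quotient of $\Gal(K)$.

\subsection{Languages}

Let $\Lr$ be the language of rings. Let $\Lang_p$ be $\Lr$ with inversion ($0^{-1}=0$) and, if $p>0$, the relative $p$-coordinate functions. These give the coefficients $\lambda_m$ in $x=\sum_m\lambda_m^p\,m(y)$, where $m(y)$ runs over the $p$-monomials in $y$, provided that $y$ is $p$-independent and $x\in K^p(y)$. Otherwise they are $0$. The $\Lang_p$-substructures of $K$ are the subfields over which $K$ is separable. In particular their relative algebraic closures are regular subfields.

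Let $\Lang_T$ be $\Lang_p$ with predicates for the rings $O_i$. In the presence of inversion, these are equivalent to division predicates. Write $P_x(Y)=Y^n+x_{n-1}Y^{n-1}+\dots+x_0$.

\begin{definition}
For a language $\Lang\supseteq\Lr$, possibly with several sorts, $\Lang^G$ is $\Lang$ with the Galois predicates. The language $\Lang^R$ is $\Lang$ with a {\bf root predicate} for each formula
\[
\exists y\,\big(P_x(y)=0\wedge\chi(y,z)\big),
\]
where $\chi$ is a quantifier-free $\Lang$-formula. We put $\Lang^{GR}=(\Lang^G)^R$.
\end{definition}

\begin{definition}
Let $w\in T$ be principal, and let $R$ be a root predicate of the language $\Lr\cup\{O_i:i\in T_w\}$. The associated {\bf residue predicate} holds of a tuple $x$ if $x$ lies in $O_w$ and $Kv_w\models R(\res_w x)$. The language $\Lres$ is $\Lang_T$ with the residue predicates.
\end{definition}

\begin{definition}
For a quantifier-free $\Lr^G$-formula $\chi(y,z)$, let $P^\chi_{x,z}$ be the product of the factors $Y-a$, with multiplicity, over the roots $a\in K$ of $P_x$ that satisfy $\chi(a,z)$. The language $\LTh$ is $\Lang_T$ with function symbols for the coefficients of all $P^\chi_{x,z}$. In $\Lth$ we allow only the true formula $\chi$.
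\end{definition}

The new functions of $\Lth$ are Hong's {\bf splitting coefficients}. He allows non-monic polynomials, which is equivalent to having inversion. So for $|T|=2$, the language $\Lth$ is his $\Lang_{\theta,p,\mathrm{div}}$. All the symbols introduced here are definable, and they are always interpreted by their definitions.

\section{Some lemmas}

An isomorphism of $\Lang$-substructures whose field parts are relatively algebraically closed preserves the root predicates of $\Lang$. The first lemma is a converse.

\begin{lemma}\label{roots}
Let $f$ be an isomorphism between $\Lang^R$-substructures of $E$ and $F$, whose field parts are subfields $L_0$ and $M_0$. Put $L=L_0^\sep\cap E$ and $M=M_0^\sep\cap F$. Then $f|_{L_0}$ extends to a field isomorphism $f':L\to M$ such that $f\cup f'$ preserves quantifier-free $\Lang$-formulas.
\end{lemma}

\begin{proof}
Identify the two substructures by $f$. For $a\in L$, let $Z_a$ be the set of roots in $F$ of the minimal polynomial of $a$ over $L_0$. It is finite and non-empty.

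Suppose that $E\models\chi(b)$, where $b$ is a tuple from $L$ and $\chi$ is quantifier-free with parameters in the substructure. Write $L_0(b)=L_0(a)$ and $b=h(a)$, for a tuple $h$ of polynomials over $L_0$. A root predicate provides $a'\in Z_a$ with $F\models\chi(h(a'))$. By compactness of $\prod_aZ_a$, there is a map $f':L\to M$ preserving all such formulas. In particular it is an $L_0$-embedding. By symmetry $M$ embeds into $L$ over $L_0$. Every $L_0$-endomorphism of an algebraic extension is onto, so $f'$ is onto.
\end{proof}

\begin{lemma}\label{chains}
Let $E,F\models\PT$.
\begin{enumerate}
\item If $T_w$ is a chain for every principal $w$, then every $T$-valued isomorphism between subfields of $E$ and $F$ preserves the residue predicates.
\item If $T$ is a chain, then every isomorphism $f:L_0\to M_0$ between $\Lth$-substructures of $E$ and $F$ extends to a $T$-valued isomorphism $L\to M$ of their relative algebraic closures. If $f$ is an isomorphism of $\LTh$-substructures, the extension can be chosen to preserve the Galois predicates.
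\end{enumerate}
\end{lemma}

\begin{proof}
Any two extensions of a finite chain of valuation rings to a normal field extension are conjugate. Indeed, the two smallest rings are conjugate, so we may assume that they are equal. Corresponding members of the two chains are then comparable, hence equal \cite[3.2.15 and 3.2.8]{EP}.

(1) By this observation and Fact \ref{PAC}, the induced isomorphism of residue fields at $w$ extends to a $T_w$-valued isomorphism of their algebraic closures in $Ev_w$ and $Fv_w$. So it preserves root predicates.

(2) Let $P\in L_0[Y]$ be monic and irreducible, with a root in $E$. The product of its linear factors over $E$ lies in $L_0[Y]$, so it equals $P$. Thus $P$ splits in $E$, and $f(P)$ splits in $F$. The same holds with $E$ and $F$ exchanged. Hence $L/L_0$ is Galois and $f$ extends to a field isomorphism $L\to M$. After composition with an element of $\Gal(L/L_0)$, any such extension preserves the chain.

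In the case of $\LTh$, the map $f$ preserves the root predicates of $\Lr^G$, since these say that $P^\chi_{x,z}\neq1$. By Lemma \ref{roots} we may start from an extension that preserves the Galois predicates. It remains to check that $\Gal(L/L_0)$ preserves them. Suppose that $I_\psi(h(a))$ holds, where $a\in L$ and $h$ is a tuple of polynomials over $L_0$. The condition $I_\psi(h(y))$ selects a non-constant factor, defined over $L_0$, of the minimal polynomial of $a$. So it holds for every conjugate of $a$.
\end{proof}

Fix a field $F$ and a finite group $B$. A {\bf requirement} on an epimorphism $\beta:\Gal(F)\to B$ is a condition ``$(\alpha,\beta)$ has image $C$ and satisfies $\psi$''. Here the epimorphism $\alpha:\Gal(F)\to A$, the subgroup $C\leq A\times B$ and the coformula $\psi$ of type $C$ are given.

\begin{lemma}\label{saturation}
Let $\kappa$ be infinite and let $F$ be $\kappa^+$-saturated. Every finitely satisfiable family of at most $\kappa$ requirements is satisfiable.
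\end{lemma}

\begin{proof}
Given finitely many requirements, let $c$ code the joint map $\alpha^*=(\alpha_1,\dots,\alpha_m)$ onto its image. Requirements are invariant under simultaneous conjugation of $\alpha^*$ and $\beta$. So the statement ``some $\beta$ coded by $z$ meets these requirements'' is first order in $z$ and $c$: one quantifies over a code for $(\alpha^*,\beta)$. By saturation, a single $z$ works for all finite subfamilies. It codes only finitely many epimorphisms, so one of them meets all the requirements.
\end{proof}

The next lemma is essentially contained in \cite{CDM}. We include a proof in our notation.

\begin{lemma}\label{galois}
Let $L$ be a common regular subfield of $E$ and $F$, on which their Galois predicates agree. Let $F$ be $(|E|+\aleph_0)^+$-saturated. Then there is an epimorphism $\varphi:\Gal(F)\to\Gal(E)$ that commutes with the restrictions to $\Gal(L)$, such that $\alpha$ and $\alpha\varphi$ satisfy the same coformulas for every epimorphism $\alpha:\Gal(E)\to A$.
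\end{lemma}

\begin{proof}
Consider quotients $q:\Gal(E)\to Q$ through which restriction to $\Gal(L)$ factors, together with epimorphisms $\varphi:\Gal(F)\to Q$ over $\Gal(L)$. Call such a pair good if $\alpha q$ and $\alpha\varphi$ satisfy the same coformulas, for all epimorphisms $\alpha:Q\to A$. By hypothesis there is a good pair with $Q=\Gal(L)$. Inverse limits of chains of good pairs are good, so there is a maximal good pair $(q,\varphi)$.

Let $\beta:\Gal(E)\to B$ be an epimorphism. For an epimorphism $\alpha:Q\to A$, let $C_\alpha$ be the image of $(\alpha q,\beta)$, and let $\pi:C_\alpha\to A$ be the projection. If $(\alpha q,\beta)$ satisfies $\psi$, then $\alpha q$ satisfies $\exists_\pi\psi$, and hence so does $\alpha\varphi$. Thus there is a $\beta'$ such that $(\alpha\varphi,\beta')$ has image $C_\alpha$ and satisfies $\psi$.

Finitely many of these requirements follow from a single one, obtained by combining the maps $\alpha$ and pulling back the coformulas. By Lemma \ref{saturation}, one $\beta'$ meets them all. Then $(q,\beta)$ and $(\varphi,\beta')$ have the same image in $Q\times B$, and they form a good pair. By maximality $\beta$ factors through $q$. As $\beta$ was arbitrary, $q$ is an isomorphism.
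\end{proof}

\section{Existence of strict trees of valuations}

\begin{proposition}\label{existence}
Let $K$ be a field of infinite transcendence degree over $\FF$. Every $T$-valued structure on $\FF^\alg$ extends to one on $K^\alg$ whose restriction to $K$ is strict.
\end{proposition}

\begin{proof}
Choose a transcendence basis $Z\sqcup\{t_j:j\in T\}$ of $K$, and distinct elements $c_i\in Z$ for $i\in T$. Give $\FF^\alg(Z)$ the Gauss extensions of all the valuations. The $c_i$ then have distinct residues for each of them.

We adjoin the $t_j$ one at a time. Let $L$ be the field reached so far, and let $t=t_j$. At every node that is not strictly below $j$, take the Gauss extension to $L(t)$. The new residue field at $j$ is $Lv_j(t)$. If $i\leq i'$ and $i'$ is a child of $j$, define the new $v_i$ by composing the new $v_j$, the place $t\mapsto\res_j(c_{i'})$ of $Lv_j(t)$, and the valuation $O_i/\mm_j$ of $Lv_j$.

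This is a $T$-valued extension of $L$. It is strict at $j$, since distinct children refine distinct rank one places. For $l<j$, the $T_l$-valued residue field is unchanged. For $l\not\leq j$, the valuations given by the children of $l$ are replaced by their Gauss extensions. These have the same value groups, so they remain independent if they were. Hence strictness at other nodes is preserved.

The construction commutes with restriction to the subfield $\FF(Z,t_j:j\in T)$, which is therefore strict. Extend the structure arbitrarily to $K^\alg$. Since $K$ is algebraic over that subfield, it is strict too.
\end{proof}

\section{Lack of quantifier elimination}\label{sec-lack}

Lemma \ref{chains}(1) shows that residue predicates add nothing for one valuation, or for independent ones. For dependent valuations they are needed, even over pseudo-finite fields.

\begin{theorem}\label{lack}
Let $T=\{1,2,w,\top\}$, where $1$ and $2$ are the children of $w$. Let $K$ be a PAC field of characteristic $0$ and infinite transcendence degree, with $\sqrt{-1}\notin K$. Then $K$ has two strict $T$-valued structures that agree on $\Abs(K)$ and are not elementarily equivalent. Hence $\mathrm{PACVF}^T_{0,0}\cup\mathrm{Th}_{\Lr}(K)$ does not eliminate quantifiers in $\Lang_T^{GR}$ or in $\LTh$.
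\end{theorem}

\begin{proof}
Let $O$ be a $5$-adic valuation ring of $\QQ^\alg$, and let $\tau\in\Gal(\Abs(K))$ move $\sqrt{-1}$. Apply Proposition \ref{existence} to the two structures in which $(O_1,O_2,O_w)$ is $(O,O,\QQ^\alg)$ and $(O,\tau O,\QQ^\alg)$. They agree on $\Abs(K)$.

In each case $Kv_w=K^\alg v_w$ contains $\QQ^\alg$ with the given pair of valuations. Exactly one square root of $-1$ is congruent to $2$ modulo the maximal ideal of $O$, and for $\tau O$ it is the other one. So the sentence ``$Kv_w$ has a square root of $-1$ that is congruent to $2$ for both valuations'' holds only in the first structure. Yet the identity of $\Abs(K)$ is an isomorphism of substructures for both languages.
\end{proof}

\section{The Embedding Lemma}

For a field $K$ with valuations $v_1,\dots,v_r$, let $\Aux(K)$ be the many-sorted structure consisting of the fields $Kv_i$ and the ordered groups $v_iK$, with $\infty$ adjoined. We allow $r=0$.

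\begin{lemma}[Embedding Lemma]\label{embedding}
Let $E$ and $F$ be fields with valuations $v_1,\dots,v_r$ that agree on a common regular subfield $L$. Fix $L$-embeddings of $L^\sep$ into $E^\sep$ and $F^\sep$, and put $\kappa=|E|+\aleph_0$. Suppose that:
\begin{enumerate}
\item $F$ is PAC and $\kappa^+$-saturated, and its valuations are non-trivial and pairwise independent;
\item the exponent of imperfection of $E$ is at most that of $F$;
\item $\varphi:\Gal(F)\to\Gal(E)$ is an epimorphism that commutes with the restrictions to $\Gal(L)$;
\item $g:\Aux(E)\to\Aux(F)$ is an embedding over $\Aux(L)$.
\end{enumerate}
Then there is an $L^\sep$-embedding $\Phi:E^\sep\to F^\sep$ such that $\Phi\circ\varphi(\tau)=\tau\circ\Phi$ for all $\tau\in\Gal(F)$, the field $\Phi(E)$ is a regular subfield of $F$, and
\begin{equation}\label{induce}
v_i(\Phi e)=g(v_ie),\qquad \res_i(\Phi e)=g(\res_ie)
\end{equation}
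for all $e\in E$ and all $i$.
\end{lemma}

\begin{proof}
\emph{Step 1: a regular extension of $F$.} We begin as in \cite[Lemma 20.2.2]{FJ}. The extension $E^\sep/L^\sep$ is regular, so $E^\sep\otimes_{L^\sep}F^\sep$ is a domain. Let $\Omega$ be its fraction field. Inside $\Omega^\alg$, the fields $E$ and $F^\alg$ are algebraically independent over $L$, hence linearly disjoint over $L$.

The map $\tau\mapsto\varphi(\tau)\otimes\tau$ is a continuous section of the restriction $\Gal(\Omega/EF)\to\Gal(F)$. Let $D_0$ be the fixed field of its image. Then $D_0\cap F^\sep=F$ and $D_0F^\sep=\Omega$. If $p=0$, put $D=D_0$.

If $p>0$, extend a $p$-basis $Z_L$ of $L$ to $p$-bases $Z_L\sqcup Z_E$ of $E$ and $Z_L\sqcup Z_F$ of $F$. There is an injection $\iota:Z_E\to Z_F$. This follows from (2) if the exponent of $F$ is finite, and from saturation otherwise. By linear disjointness, $Z_L\cup Z_E\cup Z_F$ is a $p$-basis of $EF$, and hence of its separable algebraic extension $D_0$. It remains a $p$-basis when each $b\in Z_E$ is replaced by $b-\iota b$. So $Z_L\cup Z_F$ is $p$-independent in
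\[
D=D_0\big((b-\iota b)^{1/p}:b\in Z_E\big).
\]
In either case $D/F$ is separable and $D\cap F^\sep=F$. Thus $D/F$ is regular.

\emph{Step 2: finitely many conditions.} Let $a$ be a finite tuple from $D$, and let $e$ be a subtuple consisting of non-zero elements of $E$. We claim that some $F$-homomorphism $F[a]\to F$ satisfies \eqref{induce} on $e$.

The variety $X=\operatorname{Spec}F[a]$ is geometrically integral. After enlarging $a$ by an inverse, we may assume that it is smooth. Extend $v_i$ to $F^\alg$. The conditions \eqref{induce} for this $i$ define a $v_i$-open set $U_i\subseteq X(F^\alg)$. By Fact \ref{approx}, it suffices to show that $U_i\neq\emptyset$.

By Fact \ref{ACVF}, the identity of $L$, together with $g$ on $Ev_i$ and $v_iE$, is a partial elementary map from a model of $\ACVF$ containing $(E,v_i)$ to $(F^\alg,v_i)$. So there is a tuple $y$ in $F^\alg$ that has the prescribed values and residues and satisfies all polynomial equations of $e$ over $L$. By linear disjointness, $e\mapsto y$ defines an $F^\alg$-homomorphism $F^\alg[e]\to F^\alg$. Extend it to a place of $F^\alg(a)$ with values in $F^\alg$, and compose this place with $v_i$. We obtain an extension $u$ of $v_i$ with $u(e_s-y_s)>u(y_s)$ for every coordinate $s$. Thus $a$ satisfies the conditions defining $U_i$ in a valued extension of $F^\alg$. By model completeness of $\ACVF$, the set $U_i$ is non-empty.

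\emph{Step 3: saturation.} Choose $S\subseteq D$ of size at most $\kappa$ that contains $E$ and the adjoined $p$-th roots, and such that $E^\sep$ lies in the $F^\sep$-span of $S\cap D_0$. The ideal over $F$ of each finite tuple from $S$ is finitely generated. So the $F$-homomorphisms $\Psi:F[S]\to F$ that satisfy \eqref{induce} on $E$ are described by at most $\kappa$ formulas. By Step 2 and saturation, such a $\Psi$ exists.

Since $D/F$ is regular, $\Psi$ extends to an $F^\sep$-homomorphism $F^\sep[S]\to F^\sep$. Let $\Phi$ be its restriction to $E^\sep$. If $x=\sum y_ts_t\in E^\sep$, with $y_t\in F^\sep$ and $s_t\in S\cap D_0$, then $\varphi(\tau)x=\sum\tau(y_t)s_t$. This gives $\Phi\circ\varphi(\tau)=\tau\circ\Phi$. As $\varphi$ is onto, it follows that $\Phi(E^\sep)\cap F=\Phi(E)$.

Finally, if $p>0$, then $\Phi(b)-\iota b\in F^p$ for $b\in Z_E$. So $Z_L\cup\Phi(Z_E)$ is $p$-independent in $F$. Hence $F/\Phi(E)$ is separable, and therefore regular.
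\end{proof}

Note that if $c$ codes $\alpha$ in $E$, then $\Phi(c)$ codes $\alpha\varphi$ in $F$.

\section{Quantifier elimination}\label{sec-QE}

\subsection{Relative quantifier elimination}

Let $\Lang_0$ be any expansion of the language of $\Aux(K)$. It may relate the different sorts to one another. Let $\Lang_\Aux$ consist of $\Lang_p$ on the field sort, the maps $v_i$ and $\res_i$, and a predicate for every $\Lang_0$-formula, sentences included.

\begin{theorem}\label{relative}
Consider the theory of PAC fields $K$ of characteristic $p$ and exponent of imperfection $d$, with $r$ pairwise independent non-trivial valuations and an arbitrary expansion of $\Aux(K)$ to $\Lang_0$. This theory eliminates quantifiers in $\Lang_\Aux^{GR}$.
\end{theorem}

\begin{proof}
Let $E$ and $F$ be models, with $F$ being $|E|^+$-saturated, and let $f$ embed a substructure of $E$ into $F$. We must extend $f$ to $E$.

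Let $L$ be the relative algebraic closure of the field part of the substructure. Lemma \ref{roots} gives an isomorphism $f':L\to M$ of regular subfields such that $f\cup f'$ preserves quantifier-free $\Lang_\Aux^G$-formulas. So the map induced by $f'$ on $\Aux(L)$, together with $f$, is a partial $\Lang_0$-elementary map from $\Aux(E)$ to $\Aux(F)$. By saturation it extends to an elementary embedding $g$.

Identify $L$ with $M$. Take $\varphi$ from Lemma \ref{galois}, and then $\Phi$ from Lemma \ref{embedding}. The pair $(\Phi|_E,g)$ is an $\Lang_\Aux$-embedding extending $f$. It preserves the Galois predicates by the choice of $\varphi$. It preserves the root predicates because $\Phi(E)$ is relatively algebraically closed in $F$.
\end{proof}

Once its field variables are fixed, a root predicate is a finite disjunction over the roots. So every relation on $\Aux(K)$ that is definable with parameters from $K$ is already $\Lang_0$-definable with parameters from $\Aux(K)$.

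\subsection{Arbitrary valuations}

For a $T$-valued field, $\Aux(K)$ is now formed from the principal valuations, and each $Kv_w$ carries its $T_w$-valued structure. In this way Theorem \ref{relative} applies to models of $\PT$.

\begin{proposition}\label{types}
Let $E,F\models\PT$, and let $f:L\to M$ be an $\Lres$-isomorphism between regular subfields.
\begin{enumerate}
\item The induced map $\Aux(L)\to\Aux(M)$ is a partial elementary map from $\Aux(E)$ to $\Aux(F)$.
\item If $f$ preserves the Galois predicates, then $f$ is a partial elementary map from $E$ to $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given (1), the map in (2) is an isomorphism of $\Lang_\Aux^{GR}$-substructures. So (1) implies (2), by Theorem \ref{relative}.

We prove (1) by induction on $|T|$. No symbol relates different sorts of $\Aux$, so we treat them separately. The value groups of $E$ and $F$ are non-trivial and divisible, so they eliminate quantifiers.

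Let $w$ be principal. The map $Lv_w\to Mv_w$ preserves the root predicates of the algebraically closed fields $Ev_w$ and $Fv_w$. By Lemma \ref{roots} it extends to a $T_w$-valued isomorphism of separable closures, and hence of algebraic closures. A $T_w$-valued isomorphism between algebraically closed subfields of algebraically closed fields preserves the residue predicates and the Galois predicates. Both $Ev_w$ and $Fv_w$ are strict, so this isomorphism is elementary by (2) for the smaller tree $T_w$.
\end{proof}

\begin{theorem}\label{main}
Let $T$, $p$ and $d$ be arbitrary.
\begin{enumerate}
\item $\PT$ eliminates quantifiers in $\Lres^{GR}$.
\item If $T$ is a chain, then $\PT$ eliminates quantifiers in $\LTh$.
\item The theory of the Frobenius models of $\PT$ eliminates quantifiers in $\Lres^R\cup\{I_B\}_B$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we show that an isomorphism between substructures of two models is elementary. By Proposition \ref{types}, it suffices to extend it to an $\Lres^G$-isomorphism of regular subfields. For (1) this is Lemma \ref{roots}. For (2) it is Lemma \ref{chains}.

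For (3), Lemma \ref{roots} gives an $\Lres$-isomorphism of regular subfields, and such a map preserves being a code. Over Frobenius fields, each coformula $\psi$ is equivalent to a Boolean combination $\psi^\flat$ of the sentences $I_B$. Indeed, one can take $(\pi^*\psi)^\flat=\psi^\flat$, and $(\exists_\pi\psi)^\flat=I_B\wedge\psi^\flat$ for $\pi:B\to A$. So the Galois predicates are preserved.
\end{proof}

\subsection{Omitting the Galois predicates}

We now consider complete theories. Let $K\models\PT$ be $\aleph_1$-saturated. Put $k=\Abs(K)$ and $G=\Gal(K)$, and let $\rho:G\to\Gal(k)$ be restriction.

Let $N$ be the group of automorphisms of $k^\alg$ that restrict to automorphisms of the $\Lres$-substructure $k$. For one valuation, these are simply the automorphisms that preserve $k$ and its valuation ring. For $\sigma\in N$ put $\rho^\sigma(\tau)=\sigma^{-1}\rho(\tau)\sigma$.

\begin{definition}\label{relfrob}
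For epimorphisms $\alpha,\alpha':G\to A$, write $\alpha\approx\alpha'$ if, for some $\sigma\in N$, the maps $(\alpha,\rho)$ and $(\alpha',\rho^\sigma)$ have the same image in $A\times\Gal(k)$. We call $K$ {\bf relatively Frobenius} if, whenever $\alpha\approx\alpha'$, the maps $\alpha$ and $\alpha'$ lift along the same epimorphisms $B\to A$ of finite groups.
\end{definition}

The relation $\approx$ is symmetric. The Embedding Property says that \emph{any} two epimorphisms $G\to A$ lift along the same maps. So Frobenius fields are relatively Frobenius, and the two notions agree when $k$ is algebraically closed.

\begin{theorem}\label{converse}
The theory of $K$ eliminates quantifiers in $\Lres^R$ if and only if $K$ is relatively Frobenius.
\end{theorem}

\begin{proof}
Suppose that $K$ is relatively Frobenius. Let $\alpha\approx\alpha'$ be witnessed by $\sigma$, and let $\beta:G\to B$ be an epimorphism with $\pi\beta=\alpha$. We claim that there is a $\beta'\approx\beta$ with $\pi\beta'=\alpha'$.

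Let $q$ be a finite quotient map of $\Gal(k)$. Regard
\[
\hat\alpha=(\alpha,q\rho),\qquad\hat\alpha'=(\alpha',q\rho^\sigma),\qquad\hat\beta=(\beta,q\rho)
\]
as epimorphisms onto their images $\hat A$, $\hat A$ and $\hat B$. Then $\sigma$ witnesses $\hat\alpha\approx\hat\alpha'$. The map $\hat\beta$ shows that $\hat\alpha$ lifts along $\pi\times\mathrm{id}:\hat B\to\hat A$. So $\hat\alpha'$ lifts too, to some $(\beta',q\rho^\sigma)$. This $\beta'$ meets the requirement that $(\hat\alpha',\beta')$ have the same image as $(\hat\alpha,\beta)$. As $q$ varies, these requirements form a countable directed family. By Lemma \ref{saturation}, one $\beta'$ meets them all, which proves the claim.

Also, $\approx$ is preserved by composition with epimorphisms of finite groups. By induction on coformulas, $\alpha\approx\alpha'$ therefore implies that $\alpha$ and $\alpha'$ satisfy the same coformulas.

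Now take two finite tuples of $K$ with the same quantifier-free $\Lres^R$-type. By Lemma \ref{roots}, one is sent to the other by an $\Lres$-isomorphism $f:L\to M$ of regular subfields. Extend $f$ to a field isomorphism $L^\sep\to M^\sep$, and let $\sigma\in N$ be its restriction to $k^\alg$. Suppose that $c$ codes $\gamma:\Gal(L)\to A$ in $L$. In $K$, the tuples $c$ and $f(c)$ code
\[
\alpha(\tau)=\gamma(\tau|_{L^\sep})\qquad\text{and}\qquad\alpha'(\tau)=\gamma(f^{-1}\tau f).
\]
Both $(\alpha,\rho)$ and $(\alpha',\rho^\sigma)$ have image $\{(\gamma(\delta),\delta|_{k^\alg}):\delta\in\Gal(L)\}$. So $\alpha\approx\alpha'$, and $f$ preserves the Galois predicates. By Proposition \ref{types}, the two tuples have the same type. This proves quantifier elimination.

Conversely, assume quantifier elimination, and let $\alpha\approx\alpha'$ be witnessed by $\sigma$. Let $H$ be the common image of $(\alpha,\rho)$ and $(\alpha',\rho^\sigma)$. We shall construct one field and embed it into $K$ in two ways.

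Choose a countable $K_0\preceq K$ containing a code for $\alpha$. Then $\alpha$ factors through some $\alpha_0:\Gal(K_0)\to A$. Together with restriction to $k^\alg$, it gives an epimorphism $\eta:\Gal(K_0)\to H$. By compactness and Zorn's lemma, there is a minimal closed subgroup $\tilde H\leq\Gal(K_0)$ with $\eta(\tilde H)=H$. Let $E\subseteq K_0^\sep$ be its fixed field, with any $T$-valued structure extending that of $K_0$. By Fact \ref{PAC}, $E\models\PT$ and $\Aux(E)=\Aux(K_0)$. Since $\tilde H$ maps onto $\Gal(k)$ and $k$ is perfect, $E/k$ is regular.

As $G$ is projective, there are homomorphisms $\varphi,\varphi':G\to\tilde H=\Gal(E)$ with
\[
\eta\varphi=(\alpha,\rho),\qquad\eta\varphi'=(\alpha',\rho^\sigma).
\]
Both are onto, by the minimality of $\tilde H$. Let $g:\Aux(E)\to\Aux(K)$ be the inclusion. By Proposition \ref{types}(1) and saturation, the map induced by $\sigma$ on $\Aux(k)$ extends to an embedding $g':\Aux(E)\to\Aux(K)$.

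Apply Lemma \ref{embedding} over $k$ to $(\varphi,g)$. Apply it again to $(\varphi',g')$, this time embedding $k^\alg$ into $K^\sep$ by $\sigma$. The resulting maps $\Phi,\Phi':E\to K$ have regular images. They induce $T_w$-valued embeddings of the algebraically closed residue fields $Ev_w$. Hence they are $\Lres^R$-embeddings, and $\Phi'\Phi^{-1}$ is elementary by quantifier elimination.

Let $c$ code $\alpha_0|_{\tilde H}$ in $E$. Then $\Phi(c)$ codes $\alpha_0\varphi=\alpha$, and $\Phi'(c)$ codes $\alpha_0\varphi'=\alpha'$. These tuples have the same type. So $\alpha$ and $\alpha'$ lift along the same epimorphisms.
\end{proof}

In particular, being relatively Frobenius does not depend on the choice of the $\aleph_1$-saturated model.

\begin{example}\label{nonfrob}
If $\rho$ is an isomorphism, then $K$ is relatively Frobenius, since $\approx$-related epimorphisms then differ by an automorphism of $G$. Such a field need not be Frobenius.

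To see this, let $G$ be the universal Frattini cover of $S_3\times\mathbb Z/2\mathbb Z$. Every epimorphism $G\to S_3$ factors through the first projection. So the second projection does not lift along the sign map, and the Embedding Property fails. Being finitely generated and projective, $G$ embeds into a free profinite group of finite rank. By \cite[18.5.6 and 18.6.1]{FJ} and Fact \ref{PAC}, it is the absolute Galois group of a PAC field $k\subseteq\QQ^\alg$. As $G$ is finitely generated, $\rho$ is an isomorphism for every elementary extension of $k$.
\end{example}

\subsection{The language of splitting coefficients}

We keep $K$ and $k$ as above. The sentences $I_B$ play no role for a complete theory.

\begin{theorem}\label{hong}
The following statements hold.
\begin{enumerate}
\item Suppose that $T$ is a chain, as it is for a single valuation. The theory of $K$ eliminates quantifiers in $\Lth$ if and only if $K$ is relatively Frobenius.
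\item Suppose that $k$ is algebraically closed. The theory of $K$ eliminates quantifiers in $\Lth$ if and only if $K$ is Frobenius and $T$ is a chain.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemmas \ref{roots} and \ref{chains}, quantifier elimination in either of $\Lth$ and $\Lres^R$ means that every $T$-valued isomorphism between regular subfields of models is elementary. So Theorem \ref{converse} applies.

(2) By (1), it remains to refute quantifier elimination when $T$ is not a chain. First note that if $L\subseteq K$ is algebraically closed, then every countable algebraically closed $T$-valued extension of $L$ embeds into $K$ over $L$. This holds for all $\aleph_1$-saturated models, by induction on $|T|$: the residue fields embed by induction, the value groups embed by saturation, and Lemma \ref{embedding} applies with $\varphi$ trivial.

Let $i\neq j$ be minimal in $T$. For $c\in\{0,1\}$, define a $T$-valued structure on the rational function field $k(x)$ as follows. Take the Gauss extension at every node. Then refine it at $i$ by the place $x\mapsto0$ of its residue field, and at $j$ by the place $x\mapsto c$. The automorphism $x\mapsto1-x$ exchanges the two rings at $j$ and fixes $s=x^2-x$. So the two structures agree on $k(s)$, and hence on its perfect hull $L_0$.

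Extend each structure to $k(x)^\alg$ and embed it into $K$ over $k$. The two images of $L_0$ are perfect, and every polynomial over them splits in $K$. They are therefore isomorphic $\Lth$-substructures. But $Y^2-Y-s$ has a root in $\mm_i\cap\mm_j$ for $c=0$, and has none for $c=1$.
\end{proof}

Every projective profinite group is the absolute Galois group of a PAC field containing $\FF^\alg$, with any prescribed $p$ and $d$ \cite[Proposition 38]{CDM}. So in Hong's theorem the Embedding Property cannot be replaced by a weaker hypothesis on the group alone.

For independent valuations, the obstruction in (2) can be described exactly, and it depends only on the field.

\begin{theorem}\label{independent}
Suppose that $T$ consists of $\top$ and $r\geq2$ principal nodes, and name the elements of $k$ by constants. The theory of $K$ eliminates quantifiers in $\Lth$ if and only if:
\begin{enumerate}
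\item the pure field $K$ eliminates quantifiers in $\Lang_p$ with the splitting coefficients and these constants; and
\item in that language, every substructure of every model is relatively algebraically closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1) and (2), an isomorphism of substructures is an isomorphism of regular subfields that preserves the Galois predicates. It is elementary by Lemma \ref{chains}(1) and Proposition \ref{types}.

Now assume quantifier elimination in $\Lth$. To prove (1), apply Lemma \ref{chains}(2) and Proposition \ref{types} to the one-element tree. It then suffices to show that a field isomorphism $f:L\to M$ over $k$, between countable regular subfields of $K$, preserves the Galois predicates. Extend $f$ to separable closures, fixing $k^\alg$. Apply Lemma \ref{embedding} over $k$, with $E=L$, with $g$ the inclusion, and with $\varphi(\tau)=f^{-1}\tau f$. The resulting map $\Phi:L\to K$ is a partial elementary map, by quantifier elimination. For every code $c$ in $L$, the tuples $f(c)$ and $\Phi(c)$ code the same epimorphisms. This proves (1).

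Suppose that (2) fails for a substructure $L_0$, with relative algebraic closure $L$. Then $L_0\neq k$, so $L_0$ is infinite. After passing to an elementary extension of the model with a predicate for $L_0$, we may assume that $L_0$ has infinite transcendence degree. The extension $L/L_0$ is Galois, as in Lemma \ref{chains}. Take an element of $L\setminus L_0$, with conjugates $x_1,\dots,x_n$. Choose $t_0,\dots,t_{n-1}\in L_0$ algebraically independent over $k(x_1,\dots,x_n)$. The elements $z_s=\sum_mt_mx_s^m$ form a full set of conjugates over $L_0$. They are algebraically independent over $k$, by Vandermonde's determinant.

So each $v_i|_k$ extends to a valuation $u_i$ on $L$ with $u_i(z_1)>0$ and $u_i(z_s)=0$ for $s>1$. Let $\tau\in\Gal(L/L_0)$ move $z_1$. The families $(u_1,u_2,\dots,u_r)$ and $(u_1\circ\tau,u_2,\dots,u_r)$ agree on $L_0$. With either family, $L$ embeds over $k$ onto a regular subfield of a sufficiently saturated elementary extension. This is Lemma \ref{embedding}, where $\varphi$ is restriction and $g$ exists by Fact \ref{PAC} and saturation. The two images of $L_0$ are isomorphic substructures. But $\prod_s(Y-z_s)$ has a root in $\mm_1\cap\mm_2$ only for the first family, a contradiction.
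\end{proof}

\begin{example}\label{psf}
A pseudo-finite field with $k=\FF_p$ eliminates quantifiers in $\Lth$ for any number of independent valuations. Condition (1) holds because the field is Frobenius.

For (2) we use an argument of Beyarslan and Chatzidakis \cite{BC}, whose work extends \cite{BH}. If $L_0$ is a substructure with relative algebraic closure $L$, then $L^\alg=L\FF_p^\alg$, so $\Gal(L_0)\cong\hat{\mathbb Z}\times\Gal(L/L_0)$. A theorem of Koenigsmann \cite[Theorem 3.3]{Koe} says that if a prime $\ell$ divides the orders of both factors of such a product, then $\ell\neq p$ and $L_0(\zeta_\ell)$ contains all $\ell$-power roots of unity. But $\Abs(L_0(\zeta_\ell))$ is finite. Hence $L=L_0$.
\end{example}

Theorems \ref{main} and \ref{converse} cover every tree. For the smaller language $\Lth$, we do not give a criterion outside the cases of Theorems \ref{hong} and \ref{independent}.

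\section{Elementary invariants and decidability}\label{sec-inv}

\begin{theorem}
Two models $E$ and $F$ of $\PT$ are elementarily equivalent if and only if $\Abs(E)$ and $\Abs(F)$ are isomorphic as $\Lres^G$-substructures.
\end{theorem}

\begin{proof}
If $E\equiv F$, apply Lemma \ref{roots} to the prime field. The converse is Proposition \ref{types}.
\end{proof}

\begin{theorem}\label{decidable}
Let $\Sigma$ be a decidable $\Lr$-theory, not necessarily complete, of PAC fields of characteristic $p$ and exponent of imperfection $d$. For each $n$, the theory of the models of $\Sigma$ with $n$ arbitrary valuation rings is decidable.
\end{theorem}

\begin{proof}
Any $n$ valuation rings generate a strict tree with at most $2^n$ nodes. So it suffices to decide, for a given $T$, whether a sentence $\xi$ is consistent with $\Sigma\cup\PT$. The theory $\PT$ is recursively axiomatized. By Theorem \ref{main} and a search through proofs, we may assume that $\xi$ is a quantifier-free $\Lres^{GR}$-sentence.

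On absolute numbers, terms can be evaluated effectively and independently of the model. So we can compute a finite Galois extension $\Lambda/\FF$ that contains the roots of the polynomials in the root predicates of $\xi$. We also require it to contain the roots of the polynomials that arise in the residue predicates after those first roots are substituted.

Given a model $K$, extend its structure to $K^\alg$ and embed $\Lambda$ into $K^\alg$. The residue fields at principal nodes do not change. The roots of the reduction of a monic integral polynomial are the residues of its roots. Hence the truth of $\xi$ can be computed from two finite pieces of data:
\begin{enumerate}
\item the field $\Lambda\cap K$, and the truth in $K$ of finitely many Galois predicates at given tuples of this field;
\item for finitely many given $b\in\Lambda$, which of the sets $O_i$ and $\mm_i$ contain $b$.
\end{enumerate}

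For each possibility in (1), a ring sentence says that it occurs for some embedding of $\Lambda$. The possibilities in (2) that come from $T$-valued structures on $\Lambda$ can be listed. Indeed, for $p>0$ all valuations of $\Lambda$ are trivial. For $p=0$, only finitely many primes of $\Lambda$ make some non-zero $b$ a non-unit, and all other primes may be replaced by the trivial valuation.

By Proposition \ref{existence}, each listed possibility in (2) occurs on every model of $\Sigma$ of infinite transcendence degree, for any embedding of $\Lambda$. Every model has an elementary extension of this kind. So we can compute a ring sentence that is consistent with $\Sigma$ exactly when $\xi$ is consistent with $\Sigma\cup\PT$.
\end{proof}

For algebraically closed fields this is due to Johnson \cite{Jo}. Since the theory of perfect Frobenius fields of a given characteristic is decidable (\cite{HL}, \cite[Chapter 30]{FJ}), it follows that it remains decidable with any finite number of arbitrary valuations.

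\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{The elementary theory of finite fields}, Ann. of Math. 88 (1968), 239--271.

\bibitem{BC} \"O. Beyarslan and Z. Chatzidakis, \emph{Geometric representation in the theory of pseudo-finite fields}, J. Symb. Log. 82 (2017); arXiv:1602.07462.

\bibitem{BH} \"O. Beyarslan and E. Hrushovski, \emph{On algebraic closure in pseudofinite fields}, J. Symb. Log. 77 (2012), 1057--1066.

\bibitem{Ch1} Z. Chatzidakis, \emph{Model theory of profinite groups having the Iwasawa property}, Illinois J. Math. 42 (1998), 70--96.

\bibitem{Ch2} Z. Chatzidakis, \emph{Properties of forking in $\omega$-free pseudo-algebraically closed fields}, J. Symb. Log. 67 (2002), 957--996.

\bibitem{CDM} G. Cherlin, L. van den Dries and A. Macintyre, \emph{The elementary theory of regularly closed fields}, manuscript, 1980.

\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued fields}, Springer, 2005.

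\bibitem{FJ} M. D. Fried and M. Jarden, \emph{Field arithmetic}, third edition, Springer, 2008.

\bibitem{GL} B. Gonz\'alez Leandro, \emph{Imaginaries in perfect bounded pseudo algebraically closed fields with finitely many independent valuations}, arXiv:2604.00123.

\bibitem{HL} D. Haran and A. Lubotzky, \emph{Embedding covers and the theory of Frobenius fields}, Israel J. Math. 41 (1982), 181--202.

\bibitem{HHM} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Definable sets in algebraically closed valued fields: elimination of imaginaries}, J. Reine Angew. Math. 597 (2006), 175--236.

\bibitem{Hong} J. Hong, \emph{Quantifier elimination on some pseudo-algebraically closed valued fields}, Ann. Pure Appl. Logic 174 (2023), 103170; arXiv:1801.00226.

\bibitem{JK} M. Jarden and U. Kiehne, \emph{The elementary theory of algebraic fields of finite corank}, Invent. Math. 30 (1975), 275--294.

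\bibitem{Jo} W. Johnson, \emph{Finite burden in multivalued algebraically closed fields}, arXiv:1905.04991.

\bibitem{Koe} J. Koenigsmann, \emph{Products of absolute Galois groups}, Int. Math. Res. Not. 2005, 1465--1486.

\bibitem{Kol} J. Koll\'ar, \emph{Algebraic varieties over PAC fields}, Israel J. Math. 161 (2007), 89--101.

\bibitem{MR} S. Montenegro and S. Rideau-Kikuchi, \emph{Pseudo $T$-closed fields}, Model Theory 4 (2025), 1--35; arXiv:2304.10433.

\end{thebibliography}
\end{document}
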